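\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumA}{Assumption A}
\newtheorem*{assumB}{Assumption B}
\newtheorem*{assumU}{Assumption U}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\bP{\overline{P}}
\def\bQ{\overline{Q}}
\def\bX{\overline{X}}
\def\bk{\overline{\kappa}}

\title[Optimal propagation of chaos on arbitrary networks]{Optimal propagation of chaos on arbitrary networks, dense or sparse}
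\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $n$ diffusions with smooth pairwise interactions, weighted by an arbitrary matrix with bounded row and column sums. We prove that $k$ trajectories sampled at random are within relative entropy $O(k^2/n^2)$ of an i.i.d.\ sample, for every $k\le n$. This is the optimal rate of the mean field case, and it requires no denseness of the network. We then identify the one-particle law, up to an error given by a weighted count of cycles. On random regular graphs this yields the rate $k^2/n^2$ toward the local-field equation, with one constant for all degrees from $1$ to $n-1$. For time marginals, the first estimate also holds without noise, and uniformly in time at high temperature. The proofs replace the BBGKY hierarchy by a symmetry identity, which converts the concentration of a single empirical average into sharp entropy bounds.
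\end{abstract}

\maketitle

\section{Introduction}

Place $n$ particles on the vertices of a network, start them independently, and let neighbors interact. An observer later picks $k$ of them at random. How large can $k$ be before the observer can tell that the sample is not i.i.d.? On the complete graph the answer is known: the sample looks i.i.d.\ as long as $k=o(n)$. On other graphs, the available estimates deteriorate as the degree decreases, and they say nothing at bounded degree. We show that the answer for the complete graph is the answer for every network with bounded total interaction strength at each vertex.

The particles are indexed by $[n]=\{1,\dots,n\}$ and solve
\begin{equation}\label{SDE}
dX^i_t=\Big(b_0(X^i_t)+\sum_{j=1}^n\xi_{ij}\,b(X^i_t,X^j_t)\Big)dt+\sigma\,dB^i_t,\qquad X^i_0\ \text{i.i.d.}\sim\mu_0,
\end{equation}
where the $B^i$ are independent $d$-dimensional Brownian motions. The interaction matrix $\xi$ has real entries and zero diagonal. Our only assumption on it is
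\begin{equation}\label{sums}
\max_i\sum_j|\xi_{ij}|\le1,\qquad \max_j\sum_i|\xi_{ij}|\le1 .
\end{equation}
The example to keep in mind is \emph{the $m$-regular graph case}, in which $\xi$ is $1/m$ times the adjacency matrix of a simple $m$-regular graph.

\subsection{The dense case}
When $m=n-1$, the law of any $k$ trajectories is close to $Q_{\rm MV}^{\otimes k}$, where $Q_{\rm MV}$ is the law of the McKean--Vlasov process. Lacker \cite{L} proved that the relative entropy between the two is $O(k^2/n^2)$, and that this rate is optimal.

Lacker, Yeung and Zhou \cite{LYZ} extended this theory to general $\xi$. Write $P^v$ for the law of the trajectories with labels in $v\subset[n]$. In the $m$-regular graph case they obtain
\begin{equation}\label{LYZbound}
\binom nk^{-1}\sum_{|v|=k}H(P^v\,|\,Q_{\rm MV}^{\otimes k})\lesssim\Big(\frac km+1\Big)\Big(\frac{k^2}{nm}+\frac k{m^2}\Big),
\end{equation}
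and a Gaussian example shows that both terms in the last factor are needed. The bound vanishes only if $m\to\infty$.

\subsection{The general setting}
At bounded degree, adjacent particles stay correlated and $Q_{\rm MV}$ is the wrong one-particle law. On locally tree-like graphs it is replaced by the law of the root of an infinite tree, which is characterized by the \emph{local-field equation} of Lacker, Ramanan and Wu \cite{LRW1,LRW2}. That limit is obtained by local weak convergence, and we know of no sharp rate for it. Our aim is one quantitative theory covering both regimes and all degrees in between.

The object which behaves well throughout is the law of a random sample. Let $\tau$ be a uniform permutation of $[n]$, independent of the particles, and set
\begin{equation}\label{defbar}
\bP^k:=\mathrm{Law}\big(X^{\tau(1)},\dots,X^{\tau(k)}\big).
\end{equation}
The labels $\tau(a)$ are not observed. The law $\bP^n$ carries the same information as the law of the empirical measure, and in the exchangeable case $\bP^k$ is the usual $k$-particle marginal. For any probability measure $Q$,
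\begin{equation}\label{split}
H(\bP^k\,|\,Q^{\otimes k})=H\big(\bP^k\,|\,(\bP^1)^{\otimes k}\big)+kH(\bP^1\,|\,Q).
\end{equation}
The first term measures dependence, and the second measures the error in the one-particle law. We estimate each of them.

\subsection{Summary of our results}

\subsubsection{Independence on every network}
Theorem \ref{th:chaos} states that
\begin{equation}\label{intro1}
H\big(\bP^k\,|\,(\bP^1)^{\otimes k}\big)\lesssim\frac{k(k-1)}{n^2},\qquad 1\le k\le n,
\end{equation}
on path space, with a constant independent of $n$, $k$ and $\xi$. Proposition \ref{pr:lower} gives a model in which the reverse inequality holds on every regular graph.

Two consequences may be surprising at bounded degree. First, a sample of size $\sqrt n\ll k\ll n$ contains many adjacent pairs, each with a correlation of order one, and yet its total variation distance from an i.i.d.\ sample vanishes. An estimate made for fixed labels and then averaged cannot detect this, as the term $k^2/nm$ in \eqref{LYZbound} shows. Second, the case $k=n$ says that the entire unlabeled system has bounded entropy relative to a product measure, even for nearest-neighbor interactions on a lattice.

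\subsubsection{The one-particle law}
We compare the law of $X^i$ with the law $Q^i$ of the root of the same dynamics on the universal cover of the network. Let $\bQ=\frac1n\sum_iQ^i$. Theorem \ref{th:cavity} gives
\begin{equation}\label{intro2}
H(\bP^k\,|\,\bQ^{\otimes k})\lesssim\frac{k^2}{n^2}+k\,\bk^2,
\end{equation}
where $\bk$ is an explicit weighted count of non-contractible closed walks per vertex. In the $m$-regular graph case, $\bQ$ is the local-field law $Q_m$ of the $m$-regular tree. For a uniformly random $m$-regular graph, Corollary \ref{co:random} deduces that
\begin{equation}\label{intro3}
\E\,H(\bP^k\,|\,Q_m^{\otimes k})\le C\,\frac{k^2}{n^2}\qquad\text{for all }1\le m\le n-1,\ \ 1\le k\le n.
\end{equation}
Here the entropy is computed for each realization of the graph, and $C$ does not depend on $m$.

\subsubsection{Zero noise and long times}
Theorem \ref{th:torus} proves \eqref{intro1} for time marginals on the torus in two further regimes. On bounded time intervals it holds uniformly in $\sigma\ge0$, which includes deterministic dynamics. For $\sigma>0$ it holds uniformly in time whenever Lipschitz averages fluctuate on the scale $n^{-1/2}$, and in particular at high temperature.

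\subsubsection{Limitations}
We need more regularity than \cite{LYZ}, where bounded measurable $b$ is allowed, and we do not treat singular forces. For prescribed labels, our results do not replace the multi-particle estimates of \cite{LYZ}. Condition \eqref{sums} excludes networks with unbounded column sums, such as Erd\H{o}s--R\'enyi graphs of bounded mean degree. Finally, \eqref{intro2} is proved only for $\sigma>0$ and bounded time intervals.

\subsection{From replacement weights to entropy}
Let $f$ be the density of $\bP^n$ with respect to a product measure $W^{\otimes n}$. Write $x^{a\to y}$ for the configuration $x$ with its $a$-th coordinate replaced by $y$, and set
\begin{equation}\label{defR}
R(x,y):=\frac1n\Big(1+\sum_{a=1}^n\frac{f(x^{a\to y})}{f(x)}\Big).
\end{equation}
The density $f$ is a sum over $n!$ labelings and cannot be computed. However, up to the term $1/n$, $R$ is a conditional expectation of an average of $n$ Girsanov weights, each depending mostly on the particles near one vertex. Hence $R(x,y)$ is typically within $n^{-1/2}$ of the one-particle density at $y$.

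The main observation is that $f(x)R(x,y)$ is symmetric in all $n+1$ points $(x_1,\dots,x_n,y)$. Exchanging $x_n$ with $y$ shows that the conditional law of one sampled particle, given \emph{all} the others, is within $n^{-1/2}$ of $\bP^1$. This proves \eqref{intro1} for $k$ of order $n$. A martingale argument then gives the sharp rate for smaller $k$. Neither step uses the dynamics, and we state the result as a criterion for general measures on product spaces (Proposition \ref{pr:main}).

\subsection{Related literature}

\subsubsection{Sharp rates}
Global entropy methods, as in \cite{JW}, give $O(k/n)$ for the $k$-particle entropy. The hierarchy of \cite{L} gives the optimal rate. It has been extended to long times \cite{LL}, singular kernels \cite{W}, higher-order corrections \cite{HR} and non-pairwise interactions \cite{AL}, in each case for exchangeable systems with noise. For noiseless mean field systems, Duerinckx \cite{D} obtained sharp correlation estimates in weak norms by resampling initial data. Our Section \ref{se:diff} uses resampling in a similar way.

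\subsubsection{Networks}
The closest work is \cite{LYZ}. Later quantitative results for dense networks include Fisher information bounds \cite{G} and a central limit theorem \cite{SY}; see \cite{JPS} for general large-$n$ limits. For sparse graphs, convergence of the empirical measure was proved in \cite{ORS,LRW1}, and it implies that a fixed number of sampled particles become independent. Approximating dynamics on a graph by dynamics on a tree is the idea of the dynamic cavity method \cite{NB,KM}.

\subsubsection{Finite exchangeability}
The rate $k^2/n^2$ is classical for sampling without replacement from a finite alphabet \cite{St,DF}. Han and Niles-Weed \cite{HN} proved dimension-free bounds for random permutations of \emph{independent}, non-identically distributed variables. Proposition \ref{pr:main} is a result of this kind for dependent variables, with a different proof. Its last step uses the telescoping argument behind the pinning lemma \cite{M}. The weights it involves are relatives of Widom's insertion weights \cite{Wi}.

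\subsection{Outline of the rest of the paper}
Section \ref{se:main} states the results, and Section \ref{se:examples} applies them to particular networks. Section \ref{se:abstract} proves the general criterion. Section \ref{se:diff} collects stability estimates, which are used in Section \ref{se:proofs} to prove the main theorems. Section \ref{se:lower} proves the lower bound, and the appendix contains the proofs for the examples.

\section{Main results}\label{se:main}

\subsection{Notation}
Throughout, $n\ge2$. The relative entropy is $H(\nu\,|\,\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$. We often use that it is at most $\int(\frac{d\nu}{d\mu}-1)^2d\mu$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. Products of vectors, and inequalities between vectors or matrices, are understood entrywise. We write $a\lesssim a'$ if $a\le Ca'$ for a constant $C$ independent of $n$, $k$, $\xi$ and the vertices involved.

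\subsection{The particle system and its cavity projection}
Fix $T<\infty$. Let $P$ be the law of the solution of \eqref{SDE} on $C([0,T];\R^d)^n$, with one-particle marginals $P^i$. Define $\bP^k$ by \eqref{defbar}, and let $\bP^k_t$ be its time-$t$ marginal. Set
\[
A_{ij}:=\tfrac12\big(|\xi_{ij}|+|\xi_{ji}|\big).
\]
This matrix is symmetric, with row sums at most $1$. We call $i$ and $j$ adjacent if $A_{ij}>0$.

\begin{definition}
For $i\in[n]$, let $V_i$ be the tree of finite non-backtracking walks started at $i$, rooted at the trivial walk $o$. Let $\pi(u)\in[n]$ be the endpoint of $u\in V_i$. Set $\widetilde\xi_{uv}=\xi_{\pi(u)\pi(v)}$ if $u$ and $v$ are adjacent in $V_i$, and $\widetilde\xi_{uv}=0$ otherwise. Solve \eqref{SDE} on $V_i$ with the matrix $\widetilde\xi$, and with independent initial positions and Brownian motions at all vertices. The law $Q^i$ of the trajectory of the root is the \emph{cavity projection} at $i$.
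\end{definition}

The map $\pi$ sends the neighbors of $u$ bijectively onto those of $\pi(u)$, so $\widetilde\xi$ also satisfies \eqref{sums}. Well-posedness on $V_i$ is explained in Section \ref{se:diff}.

A closed walk is \emph{non-contractible} if erasing backtracks does not reduce it to the trivial walk. Equivalently, its lift to the tree is not closed. For $c>0$, define
\begin{equation}\label{defkappa}
\kappa_j(c):=\sum_{\ell\ge3}\frac{c^\ell}{\ell!}\sum_{\substack{j=j_0,j_1,\dots,j_\ell=j\\ \text{non-contractible}}}A_{j_0j_1}\cdots A_{j_{\ell-1}j_\ell},\qquad \bk(c):=\frac1n\sum_{j=1}^n\kappa_j(c).
\end{equation}

\subsection{Assumptions and examples}
Condition \eqref{sums} is always in force. The path-space results use the following assumption.

\begin{assumA}
We have $\sigma>0$. The functions $b_0$ and $b$ are $C^2$ with bounded first and second derivatives, and $b$ is bounded. The law $\mu_0$ is arbitrary.
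\end{assumA}

The results on time marginals are set on the torus.

\begin{assumB}
The state space is $\T^d=\R^d/\Z^d$, and $\sigma\ge0$. The functions $b_0$ and $b$ are $C^3$, and $\mu_0$ has a positive $C^2$ density.
\end{assumB}

\begin{assumU}
Assumption B holds with $\sigma>0$. There is a constant $\Lambda$ such that
\[
\|\phi(X_t)-\E\phi(X_t)\|_{16}\le\Lambda\sqrt n
\]
for all $t\ge0$ and all $\phi:(\T^d)^n\to\R$ which are $1$-Lipschitz in each of the $n$ coordinates.
\end{assumU}

\begin{example}[High temperature]\label{ex:high}
There is $\varepsilon_d>0$ such that Assumption B and $\|b_0\|_\infty+\|b\|_\infty<\varepsilon_d\sigma^2$ imply Assumption U, with $\Lambda$ depending only on $d$. See Appendix \ref{ap:high}.
\end{example}

\subsection{The replacement bound}
Let $(E,W)$ be a standard Borel probability space. Let $X=(X^1,\dots,X^n)$ have a law $P$ equivalent to $W^{\otimes n}$, and let $Y\sim W$ be independent of $X$.

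\begin{definition}
Positive random variables $L_1,\dots,L_n$ are \emph{replacement weights} for $(X,Y)$ if, for each $j$, the pair $(X^{j\to Y},X^j)$ has law $P\otimes W$ under the measure $L_j\,d\PP$.
\end{definition}

If $D=dP/dW^{\otimes n}$, this means exactly that $\E[L_j\,|\,X,Y]=D(X^{j\to Y})/D(X)$. The weights may depend on additional randomness.

\begin{proposition}\label{pr:main}
Suppose there are replacement weights such that
\begin{equation}\label{hyp}
\max_j\big(\|L_j\|_{16}+\|L_j^{-1}\|_{16}\big)\le M,\qquad\Big\|\sum_{j=1}^n\big(L_j-\E[L_j\,|\,Y]\big)\Big\|_{16}\le M\sqrt n .
\end{equation}
Then, with a constant $C$ depending only on $M$,
\[
H\big(\bP^k\,|\,(\bP^1)^{\otimes k}\big)\le C\,\frac{k(k-1)}{n^2}\qquad\text{for all }k\in[n].
\]
\end{proposition}

\subsection{Concrete bounds}

\begin{theorem}[Independence]\label{th:chaos}
Under Assumption A, there is a constant $C$ depending only on $(T,\sigma,b_0,b)$ such that
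\[
H\big(\bP^k\,|\,(\bP^1)^{\otimes k}\big)\le C\,\frac{k(k-1)}{n^2}\qquad\text{for all }k\in[n].
\]
\end{theorem}

The proof uses only that $b_0$ is Lipschitz and that $b$ is bounded and Lipschitz.

\begin{theorem}[Cavity approximation]\label{th:cavity}
Under Assumption A, there are constants $c,C$ depending only on $(T,\sigma,b_0,b)$ such that, for all $i,k\in[n]$,
\begin{align}
H(P^i\,|\,Q^i)&\le C\Big(\sum_{j=1}^n(e^{cA})_{ij}\,\kappa_j(c)\Big)^2,\label{cav1}\\
H(\bP^k\,|\,\bQ^{\otimes k})&\le C\Big(\frac{k(k-1)}{n^2}+k\,\bk(c)^2\Big).\label{cav2}
\end{align}
\end{theorem}

Note that \eqref{cav2} contains the square of the average of the $\kappa_j$. Averaging \eqref{cav1} would give the average of their squares, which is larger by a factor of order $n$ when a sparse graph has only a few short cycles.

\begin{theorem}[Time marginals]\label{th:torus}
The bound
\[
H\big(\bP^k_t\,|\,(\bP^1_t)^{\otimes k}\big)\le C\,\frac{k(k-1)}{n^2},\qquad k\in[n],
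\]
holds in each of the following cases.
\begin{enumerate}[(i)]
\item Assumption B holds and $t\le T$. Then $C$ depends only on $(T,b_0,b,\mu_0)$, and not on $\sigma\ge0$.
\item Assumption U holds and $t\ge0$. Then $C$ depends only on $(\Lambda,\sigma,b_0,b,\mu_0)$.
\end{enumerate}
\end{theorem}

\subsection{Sharpness}

\begin{proposition}\label{pr:lower}
Let $d=1$, $\sigma=1$, $\mu_0=\delta_0$, $b_0=0$ and $b(x,y)=\tanh y$. For each $T>0$ there is $c>0$ such that, for every doubly stochastic $\xi$ with zero diagonal and every probability measure $Q$ on path space,
\[
H(\bP^k\,|\,Q^{\otimes k})\ge c\,\frac{k(k-1)}{n^2}\qquad\text{for all }k\in[n].
\]
\end{proposition}

\begin{remark}
The quantity $\kappa_i$ appears exactly in the Gaussian example of \cite{LYZ}, where $\tanh y$ is replaced by $y$ (so that $b$ is unbounded). If $\xi$ is symmetric and nonnegative, then $X^i_T$ has variance $\int_0^T(e^{2s\xi})_{ii}\,ds$. This exceeds the corresponding variance on the tree by $\int_0^T\kappa_i(2s)\,ds$.
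\end{remark}

\section{Examples of interaction matrices}\label{se:examples}
Assumption A holds throughout this section.

\subsection{The regular graph case}
We first keep the McKean--Vlasov law as the reference. The case $k=1$ of \cite[Theorem 2.8]{LYZ} states that $\max_iH(P^i\,|\,Q_{\rm MV})\lesssim m^{-2}$ on an $m$-regular graph. By convexity, \eqref{split} and Theorem \ref{th:chaos}, every $m$-regular graph therefore satisfies
\begin{equation}\label{MV}
H(\bP^k\,|\,Q_{\rm MV}^{\otimes k})\lesssim\frac{k^2}{n^2}+\frac k{m^2}.
\end{equation}
Compared with \eqref{LYZbound}, the prefactor has disappeared and $k^2/nm$ has become $k^2/n^2$. In particular, the full entropy is bounded when $m\gtrsim\sqrt n$. This is also the threshold for mean field fluctuations in \cite{SY}.

The cavity projection improves the second term of \eqref{MV}. Every $Q^i$ is the law $Q_m$ of the root of the $m$-regular tree. Let $\mathcal C_s$ be the number of sequences of $s$ distinct vertices which form a cycle in the given order. Appendix \ref{ap:cycles} shows that
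\begin{equation}\label{cycles}
\bk(c)\le\frac{e^{8c}}n\sum_{s\ge3}\frac{(8c)^s}{s!}\,\frac{\mathcal C_s}{m^s}.
\end{equation}
Since $\mathcal C_s\le nm^{s-1}$, we always have $\bk(c)\lesssim1/m$. If the girth is $g$, then $\bk(c)\lesssim(8c)^g/(m\,g!)$.

\subsection{Random regular graphs}
For a typical regular graph, the sum in \eqref{cycles} is of order one, whatever the degree.

\begin{corollary}\label{co:random}
Let $1\le m\le n-1$ with $nm$ even, and choose the graph uniformly among simple $m$-regular graphs on $[n]$. Then \eqref{intro3} holds, with $C$ depending only on $(T,\sigma,b_0,b)$.
\end{corollary}

The proof is in Appendix \ref{ap:cycles}.

\subsection{Lattices}
Consider the nearest-neighbor graph on $(\Z/N\Z)^r$, with $N\ge3$ and $n=N^r$. It has many short cycles when $r\ge2$, but Theorem \ref{th:chaos} applies all the same. Moreover, the proof of Theorem \ref{th:cavity} applies verbatim with the cover $\Z^r\to(\Z/N\Z)^r$ in place of the tree. Then $\kappa_j$ counts only walks which wind around the torus, so $\kappa_j(c)\le e^cc^N/N!$. For fixed $r$, we obtain the rate $k^2/n^2$ toward independent copies of one site of the system on $\Z^r$.

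\section{From replacement weights to entropy}\label{se:abstract}

This section proves Proposition \ref{pr:main}. Hidden constants depend only on $M$.

Let $\tau$ be a uniform permutation independent of $(X,Y,L)$. Let $\bX^a=X^{\tau(a)}$, and let $f>0$ be the symmetric density of $\bX$ with respect to $W^{\otimes n}$. Set $\F_k=\sigma(\bX^1,\dots,\bX^k)$. For $0\le k\le n-1$, let $q_k$ be the conditional density of $\bX^n$ given $\F_k$. By exchangeability it is also the conditional density of $\bX^{k+1}$. The sequence $(q_k(y))_k$ is a martingale, and $q:=q_0$ is the density of $\bP^1$. Norms of these random functions are taken in $L^p(\PP\otimes W)$, that is, after evaluation at $Y$.

\subsection{One particle given all the others}

\begin{lemma}\label{le:predict}
For $0\le k\le n-1$, we have $\|q_k^{\pm1}\|_{16}\le M$ and $\|q_k-q\|_8\lesssim n^{-1/2}$.
\end{lemma}

\begin{proof}
Conditioning on $\tau$ shows that the $L_{\tau(a)}$ are replacement weights for $(\bX,Y)$. Hence
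\begin{equation}\label{ratio}
\frac{f(\bX^{a\to Y})}{f(\bX)}=\E[L_{\tau(a)}\,|\,\bX,Y].
\end{equation}
Take $a=n$ and integrate out $\bX^{k+1},\dots,\bX^n$ to get $q_k(Y)=\E[L_{\tau(n)}\,|\,\F_k,Y]$. The first claim follows from Jensen's inequality. The case $k=0$ also shows that $q(Y)=\frac1n\sum_j\E[L_j\,|\,Y]$.

Define $R$ by \eqref{defR}, and let $Z(x)=\int R(x,y)\,W(dy)$. Summing \eqref{ratio} over $a$ and using \eqref{hyp}, we find
\begin{equation}\label{Rconc}
\|Z(\bX)-1\|_{16}\le\|R(\bX,Y)-q(Y)\|_{16}\le Mn^{-1/2}+n^{-1}.
\end{equation}
Now $nf(x)R(x,y)$ is the sum of the values of $f$ over the $n+1$ ways of omitting one point from $(x_1,\dots,x_n,y)$. It is therefore symmetric in these points. In particular, for $x'\in E^{n-1}$ and $y,z\in E$,
\[
f(x',z)\,R\big((x',z),y\big)=f(x',y)\,R\big((x',y),z\big).
\]
Integrate in $z$, divide by $\int f(x',z)\,W(dz)$, and evaluate at $x'=\bX':=(\bX^1,\dots,\bX^{n-1})$ and $y=Y$. This gives
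\[
\E[R(\bX,Y)\,|\,\F_{n-1},Y]=q_{n-1}(Y)\,Z(\bX',Y),
\]
and so
\[
q_{n-1}(Y)-q(Y)=\E[R(\bX,Y)-q(Y)\,|\,\F_{n-1},Y]-q_{n-1}(Y)\big(Z(\bX',Y)-1\big).
\]
The first term on the right is bounded by \eqref{Rconc}. In the second, one factor of $q_{n-1}(Y)$ changes the law of $(\bX',Y)$ into that of $\bX$. By the Cauchy--Schwarz inequality,
\begin{align*}
\E\big[q_{n-1}(Y)^8|Z(\bX',Y)-1|^8\big]&=\E\big[q_{n-1}(\bX^n)^7|Z(\bX)-1|^8\big]\\
&\le\E[q_{n-1}(Y)^{15}]^{1/2}\,\|Z(\bX)-1\|_{16}^8\lesssim n^{-4}.
\end{align*}
This proves the second claim for $k=n-1$. Smaller $k$ follow by conditioning.
\end{proof}

\subsection{Proof of Proposition \ref{pr:main}}
Set $v_j=\E\int(q_j-q)^2q^{-1}\,dW$. By the chain rule for relative entropy,
\begin{equation}\label{chain}
H\big(\bP^k\,|\,(\bP^1)^{\otimes k}\big)=\sum_{j=0}^{k-1}\E\int q_j\log\frac{q_j}q\,dW\le\sum_{j=0}^{k-1}v_j .
\end{equation}
It is enough to prove $v_j\lesssim j/n^2$. Lemma \ref{le:predict} and H\"older's inequality give $v_j\lesssim1/n$, which settles $j>n/2$. For smaller $j$, we show that an early increment of $v$ cannot be much larger than a later one.

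For $j\le n-2$, let $r_j(y,z)$ be the conditional density of $(\bX^{n-1},\bX^n)$ given $\F_j$, and set $c_j(y,z)=r_j(y,z)-q_j(y)q_j(z)$. By Bayes' rule and exchangeability,
\[
q_{j+1}(y)-q_j(y)=\frac{c_j(y,\bX^{j+1})}{q_j(\bX^{j+1})}.
\]
Martingale increments are orthogonal, so
\[
e_j:=v_{j+1}-v_j=\E\iint\frac{c_j(y,z)^2}{q(y)\,q_j(z)}\,W(dy)W(dz).
\]
Let $j\le\ell\le n-2$ and $g=q_\ell-q_j$. Since $(r_j)$ and $(q_j)$ are martingales,
\[
c_j(y,z)=\E[c_\ell(y,z)\,|\,\F_j]+\E[g(y)g(z)\,|\,\F_j].
\]
The conditional Cauchy--Schwarz inequality gives
\[
\E[c_\ell(y,z)\,|\,\F_j]^2\le q_j(z)\,\E\big[c_\ell(y,z)^2/q_\ell(z)\,\big|\,\F_j\big].
\]
Therefore, by H\"older's inequality and Lemma \ref{le:predict},
\begin{align*}
e_j&\le2e_\ell+2\,\E\iint\frac{g(y)^2}{q(y)}\,\frac{g(z)^2}{q_j(z)}\,W(dy)W(dz)\\
&\le2e_\ell+2\|g\|_8^4\,\|q^{-1}\|_4\,\|q_j^{-1}\|_4\le2e_\ell+Cn^{-2}.
\end{align*}
If $j\le n/2-1$, there are at least $n/2$ admissible values of $\ell$, and $\sum_\ell e_\ell\le v_{n-1}\lesssim1/n$. Averaging over $\ell$ yields $e_j\lesssim n^{-2}$. Since $v_0=0$, we get $v_j\lesssim j/n^2$ for $j\le n/2$. \qed

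\section{Difference estimates}\label{se:diff}

\subsection{Changing the inputs}
Let $V$ be a countable set, let $\xi$ be a matrix on $V$ satisfying \eqref{sums}, and define $A$ as before. Let $b_0$ and $b$ be as in Assumption A. Each vertex $u$ receives an \emph{input} of one of two types. A \emph{pinned} vertex follows a prescribed continuous path. A \emph{free} vertex receives a continuous path $w^u$ and solves
\[
x^u_t=w^u_t+\int_0^t\big(b_0(x^u_s)+\beta^u(x_s)\big)ds,\qquad\beta^u(x):=\sum_v\xi_{uv}\,b(x^u,x^v).
\]
The system \eqref{SDE} corresponds to the free inputs $w^u=X^u_0+\sigma B^u$. Picard iteration on the bounded family of drifts $(\beta^u)_u$, in the supremum norm over $V$, gives a unique solution. It is a non-anticipating function of the inputs.

A \emph{local observable} is a family of the form $\phi^u(x)=g_0(x^u)+\sum_v\xi_{uv}\,g(x^u,x^v)$, where $g_0$ and $g$ are bounded together with their first two derivatives. The drift $\beta^u$ is an example.

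Given two configurations of inputs, write $\Delta$ for the difference of a quantity between them. The \emph{size} of the change is the vector $\eta\in[0,1]^V$ defined as follows. If $u$ is free in both, then $\eta_u=1\wedge\|\Delta w^u\|_\infty$. If $u$ is pinned to the same path in both, then $\eta_u=0$. Otherwise $\eta_u=1$.

Two changes made on disjoint sets of free vertices produce four solutions $x^{00},x^{10},x^{01},x^{11}$. We then write $\Box x=x^{11}-x^{10}-x^{01}+x^{00}$, and similarly for functions of $x$.

\begin{lemma}\label{le:diff}
There is $c>0$, depending only on $(T,b_0,b)$, such that the following hold with $K=e^{cA}$, for all $u\in V$, $t\le T$ and local observables $\phi$.
\begin{enumerate}[(i)]
\item For a change of size $\eta$,
\[
\big(1\wedge|\Delta x^u_t|\big)+|\Delta\phi^u(x_t)|\lesssim(K\eta)_u .
\]
\item For changes of sizes $\eta$ and $\eta'$ on disjoint sets of free vertices,
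\[
|\Box\phi^u(x_t)|\lesssim\big(K[(K\eta)(K\eta')]\big)_u .
\]
\end{enumerate}
The hidden constants depend on $\phi$ only through the bounds on $g_0$ and $g$, and not on the inputs.
\end{lemma}

The matrix $K$ is symmetric, satisfies $K\ge I$, and has row sums at most $e^c$.

\begin{proof}
(i) Let $D^u_t=1\wedge|\Delta x^u_t|$. If $u$ is free in both configurations, Gronwall's inequality in the coordinate $u$ gives
\begin{equation}\label{first}
|\Delta x^u_t|\le C\|\Delta w^u\|_\infty+C\int_0^t(AD_s)_u\,ds .
\end{equation}
Hence $D_t\le C\eta+C\int_0^tAD_s\,ds$ at all vertices. Iterating yields $D_t\lesssim\delta:=e^{CTA}\eta$. Also $|\Delta\phi^u|\lesssim(D_t+AD_t)_u$, which proves (i). Inserting the bound $D_s\le Ce^{CsA}\eta$ into \eqref{first} shows in addition that
\begin{equation}\label{untrunc}
|\Delta x^u_t|\lesssim\delta_u\qquad\text{whenever }\eta_u=0 .
\end{equation}

(ii) Let $g$ have bounded first and second derivatives. For any four points $z^{00},z^{10},z^{01},z^{11}$, put $h=z^{10}-z^{00}$ and $h'=z^{01}-z^{00}$. Since $z^{11}=z^{00}+h+h'+\Box z$, we have
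\[
|\Box g(z)|\lesssim|\Box z|+\min\big\{(1\wedge|h|)\,|h'|,\ |h|\,(1\wedge|h'|)\big\}.
\]
If $g$ is also bounded, the minimum can be replaced by $(1\wedge|h|)(1\wedge|h'|)$. We apply the bounded version to $b(x^u,x^v)$ and the other version to $b_0(x^u)$. For the latter, one of $\eta_u$ and $\eta'_u$ vanishes, so \eqref{untrunc} is available.

Let $\delta'=e^{CTA}\eta'$ and $S^u_t=|\Box x^u_t|$. By \eqref{untrunc}, $S$ is uniformly bounded. Each input is affected by at most one of the changes, so its mixed difference is zero. We obtain
\[
S_t\le C\int_0^t(S_s+AS_s+\gamma)\,ds,\qquad\gamma_u:=\delta_u\delta'_u+\sum_vA_{uv}(\delta_u+\delta_v)(\delta'_u+\delta'_v).
\]
Thus $S_t\lesssim e^{CTA}\gamma$. In the same way, $|\Box\phi^u|\lesssim(S_t+AS_t+\gamma)_u$. Finally, $e^A\ge I+A$ implies $\gamma\le2e^A[(e^A\delta)(e^A\delta')]$. This proves (ii) for $c$ large enough.
\end{proof}

\subsection{Stochastic exponentials and resampling}
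Let $\mathbf B$ be a Brownian motion of any finite dimension. For a progressively measurable $\theta$, write
\[
\cE(\theta)=\exp\Big(\int_0^T\theta_t\cdot d\mathbf B_t-\frac12\int_0^T|\theta_t|^2dt\Big).
\]
We write $\|\theta\|_\infty$ for the essential supremum of the Euclidean norm $|\theta_t|$.

\begin{lemma}\label{le:exp}
For integrands with $\|\theta\|_\infty\le\Theta$, and for $1\le p<\infty$,
\begin{gather*}
\|\cE(\theta)^{\pm1}\|_p\lesssim1,\qquad\|\Delta\cE(\theta)\|_p\lesssim\|\Delta\theta\|_\infty,\\
\|\Box\cE(\theta)\|_p\lesssim\|\Box\theta\|_\infty+\|\theta^{10}-\theta^{00}\|_\infty\|\theta^{01}-\theta^{00}\|_\infty .
\end{gather*}
The constants depend only on $(p,\Theta,T)$.
\end{lemma}

\begin{proof}
The variable $N=\log\cE(\theta)$ has exponential moments of all orders, bounded in terms of $(\Theta,T)$. By the Burkholder--Davis--Gundy inequality, the two difference bounds hold with $N$ in place of $\cE(\theta)$. With $h=N^{10}-N^{00}$ and $h'=N^{01}-N^{00}$, we have
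\[
\Box e^N=e^{N^{00}}\big[(e^h-1)(e^{h'}-1)+e^{h+h'}(e^{\Box N}-1)\big].
\]
The claims follow from $|e^h-1|\le|h|e^{|h|}$ and H\"older's inequality.
\end{proof}

We also use the $L^p$ form of the Efron--Stein inequality. Let $G$ be a function of independent variables $\zeta,\omega_1,\dots,\omega_n$, and let $G^{(l)}$ be its value when $\omega_l$ is replaced by an independent copy. Then, for $p\ge2$,
\begin{equation}\label{ES}
\|G-\E[G\,|\,\zeta]\|_p^2\le C_p\sum_{l=1}^n\|G-G^{(l)}\|_p^2 .
\end{equation}
This follows from Burkholder's and Minkowski's inequalities, applied to the martingale with increments $\E[G-G^{(l)}\,|\,\zeta,\omega_1,\dots,\omega_l]$.

\section{Proofs of the concrete bounds}\label{se:proofs}

In Sections \ref{se:pf1} and \ref{se:pf2} we rescale space so that $\sigma=1$. We let $Y$ solve
\[
dY_t=b_0(Y_t)\,dt+dB'_t,\qquad Y_0\sim\mu_0,
\]
independently of everything else, and we let $W$ be its law on path space.

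\subsection{Independence: Proof of Theorem \ref{th:chaos}}\label{se:pf1}
By Girsanov's theorem, $P$ is equivalent to $W^{\otimes n}$. Define $L_j=\cE(\theta^j)$, where the integrand $\theta^j$ has the components
\begin{equation}\label{theta}
\begin{aligned}
&\beta^j(X_t^{j\to Y})&&\text{against }B',\\
&-\beta^j(X_t)&&\text{against }B^j,\\
&\xi_{ij}\big(b(X^i_t,Y_t)-b(X^i_t,X^j_t)\big)&&\text{against }B^i,\quad i\ne j .
\end{aligned}
\end{equation}
Under $L_j\,d\PP$, the process $X^{j\to Y}$ solves \eqref{SDE}. The process $X^j$ solves the equation of $Y$, with an independent initial position and Brownian motion. So the $L_j$ are replacement weights. By \eqref{sums} we have $\|\theta^j\|_\infty\lesssim1$, and Lemma \ref{le:exp} gives the first bound in \eqref{hyp}.

For the second bound, replace $(X^l_0,B^l)$ by an independent copy $(\widehat X^l_0,\widehat B^l)$, and set $\delta_i=K_{il}$. By Lemma \ref{le:diff}(i), $1\wedge|\Delta X^i_t|\lesssim\delta_i$. Regard both $L_j$ and $L_j^{(l)}$ as exponentials with respect to $(B',B^1,\dots,B^n,\widehat B^l)$. The components of the two integrands differ as follows.
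\begin{itemize}
\item Against $B'$, and against $B^j$ if $j\ne l$, the difference is $\lesssim\delta_j+(A\delta)_j$.
\item Against $B^i$ with $i\notin\{j,l\}$, it is $\lesssim A_{ij}(\delta_i+\delta_j)$.
\item Against $B^l$ and $\widehat B^l$, it is $\lesssim1_{j=l}+A_{lj}$.
\end{itemize}
Since $\delta_l\ge1$, adding these gives $\|\Delta\theta^j\|_\infty\lesssim\delta_j+(A\delta)_j$. By Lemma \ref{le:exp},
\begin{equation}\label{influence}
\sum_{j=1}^n\|L_j-L_j^{(l)}\|_{16}\lesssim\sum_{j=1}^nK_{jl}\lesssim1 .
\end{equation}
Now \eqref{ES}, with $\zeta=Y$, gives the second bound in \eqref{hyp}. Proposition \ref{pr:main} completes the proof. \qed

\subsection{Cavity approximation: Proof of Theorem \ref{th:cavity}}\label{se:pf2}
Fix $i$ and work on the tree $V_i$. Let $\widetilde A$ be the matrix associated with $\widetilde\xi$. With $c$ from Lemma \ref{le:diff}, set $K=e^{cA}$ and $\widetilde K=e^{c\widetilde A}$. A walk from $\pi(u)$ has a unique lift starting at $u$. Therefore, for every $s>0$,
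\begin{equation}\label{lift}
\sum_{a:\,\pi(a)=j}(e^{s\widetilde A})_{ua}=(e^{sA})_{\pi(u)j},\qquad(e^{sA})_{\pi(u)\pi(u)}-(e^{s\widetilde A})_{uu}=\kappa_{\pi(u)}(s).
\end{equation}

\medskip\noindent\textbf{Step 1.} We express both densities on the tree. Pin the root to $Y$. For a choice of the other inputs, let $F=\cE(\beta^o(x))$, where the integral is against $B'$. Let $w^j=X^j_0+B^j$ for $j\in[n]$, and consider three choices.
\begin{enumerate}[(I)]
\item Every lift of $i$ is pinned to $Y$, and every other vertex $a$ has the free input $w^{\pi(a)}$.
\item Every vertex $a\ne o$ has the free input $w^{\pi(a)}$.
\item The vertices $a\ne o$ have independent free inputs $\widehat w^a$, each distributed as $w^1$.
\end{enumerate}
Denote the resulting values of $F$ by $F_{\rm I}$, $F_{\rm II}$ and $F_{\rm III}$.

By uniqueness, the solution in (I) is the lift of the system on $[n]$ in which particle $i$ is pinned to $Y$. Apply Girsanov's theorem conditionally on the free inputs. Weighting by $F_{\rm I}$ gives $Y$ the drift of particle $i$, and so produces the system \eqref{SDE}. Likewise, weighting by $F_{\rm III}$ produces the system on the tree. Thus the densities of $P^i$ and $Q^i$ with respect to $W$ are
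\[
p^i(Y)=\E[F_{\rm I}\,|\,Y],\qquad q^i(Y)=\E[F_{\rm III}\,|\,Y].
\]
The choices (I) and (II) differ only at the lifts of $i$ other than the root. Lemmas \ref{le:diff}(i) and \ref{le:exp}, together with \eqref{lift}, give
\begin{equation}\label{I-II}
\|F_{\rm I}-F_{\rm II}\|_4\lesssim\sum_{a\ne o,\ \pi(a)=i}\widetilde K_{oa}=\kappa_i(c).
\end{equation}

\medskip\noindent\textbf{Step 2.} We pass from (II) to (III) one vertex at a time. Enumerate the non-root vertices as $a_1,a_2,\dots$. Let $F_r$ be the value of $F$ when $a_1,\dots,a_r$ have their inputs from (III) and the remaining vertices have those from (II). Then $F_0=F_{\rm II}$ and
\[
\|F_r-F_{\rm III}\|_4\lesssim\sum_{s>r}\widetilde K_{oa_s}\to0 .
\]
Fix $r$, write $a=a_r$, and let $U=\{a_s:s>r,\ \pi(a_s)=\pi(a)\}$. Let $F(\alpha,\alpha')$ be the value of $F$ with input $\alpha$ at $a$, input $\alpha'$ at every vertex of $U$, and all other inputs as in $F_r$. The inputs $w=w^{\pi(a)}$ and $\widehat w=\widehat w^a$ are i.i.d., and they are independent of $Y$ and of the inputs outside $U\cup\{a\}$. Exchanging them gives
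\[
\E[F_{r-1}-F_r\,|\,Y]=\tfrac12\,\E\big[F(w,w)-F(\widehat w,w)-F(w,\widehat w)+F(\widehat w,\widehat w)\,\big|\,Y\big].
\]
This is a mixed difference for changes on the disjoint sets $\{a\}$ and $U$. By Lemmas \ref{le:diff} and \ref{le:exp}, and since $\widetilde K\ge I$, its $L^4$ norm is
\[
\lesssim\sum_u\widetilde K_{ou}\widetilde K_{ua}\sum_{a'\in U}\widetilde K_{ua'} .
\]

\medskip\noindent\textbf{Step 3.} We sum over $r$. By \eqref{lift} and the symmetry of $K$ and $\widetilde K$,
\[
\sum_{\substack{a\ne a'\\ \pi(a)=\pi(a')}}\widetilde K_{ua}\widetilde K_{ua'}=\sum_{j=1}^n(K_{\pi(u)j})^2-\sum_a(\widetilde K_{ua})^2=\kappa_{\pi(u)}(2c).
\]
Combining this with Step 2, \eqref{I-II} and \eqref{lift}, we obtain
\begin{equation}\label{L4}
\|p^i-q^i\|_{L^4(W)}\lesssim\sum_{j=1}^nK_{ij}\,\kappa_j(2c).
\end{equation}
Jensen's inequality and Lemma \ref{le:exp} give $\|1/q^i\|_{L^2(W)}\lesssim1$. Since
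\[
H(P^i\,|\,Q^i)\le\|p^i-q^i\|_{L^4(W)}^2\,\|1/q^i\|_{L^2(W)},
\]
this proves \eqref{cav1}, with $2c$ in place of $c$.

Finally, let $\overline p$ and $\overline q$ be the averages of $p^i$ and $q^i$ over $i$. Averaging \eqref{L4} gives $\|\overline p-\overline q\|_{L^4(W)}\lesssim\bk(2c)$, and convexity gives $\|1/\overline q\|_{L^2(W)}\lesssim1$. Hence $H(\bP^1\,|\,\bQ)\lesssim\bk(2c)^2$. The bound \eqref{cav2} follows from \eqref{split} and Theorem \ref{th:chaos}. \qed

\subsection{Arbitrary noise: Proof of Theorem \ref{th:torus}(i)}
We view the coefficients as periodic functions on $\R^d$. Let $W$ be the uniform law on $\T^d$, let $Y\sim W$ be independent of the system, and fix $t\le T$.

Given the Brownian motions, the map $X_0\mapsto X_t$ is a diffeomorphism. By Liouville's formula, the conditional density of $X_t$ at $z$ is $e^{\Psi(z,B)}$, where
\[
\Psi(z,B)=\sum_{i=1}^n\bigg[\log\mu_0(x^i_t)-\int_0^t\Big(\operatorname{div}b_0(x^i_s)+\sum_j\xi_{ij}\operatorname{div}_1b(x^i_s,x^j_s)\Big)ds\bigg].
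\]
Here $x$ is the trajectory run backward from $z$. It solves the system of Section \ref{se:diff} with coefficients $(-b_0,-b)$ and inputs $w^i_s=z^i+\sigma(B^i_{t-s}-B^i_t)$, which we call the backward inputs. Each summand of $\Psi$ is built from local observables. Summing Lemma \ref{le:diff} over the vertices gives
\begin{equation}\label{Psi}
|\Delta\Psi|\lesssim\sum_i\eta_i,\qquad|\Box\Psi|\lesssim\sum_i(K\eta)_i(K\eta')_i ,
\end{equation}
with constants independent of the inputs, and hence of $\sigma$.

Set
\[
L_j=\exp\big(\Psi(X_t^{j\to Y},B)-\Psi(X_t,B)\big).
\]
These are replacement weights for $(X_t,Y)$ conditionally on $B$, and therefore also unconditionally. By \eqref{Psi}, $L_j^{\pm1}\lesssim1$.

Suppose that the $i$-th backward input undergoes a change of size $h$. By \eqref{Psi}, $L_i$ changes by $O(h)$, and $L_j$ changes by $O(h(K^2)_{ij})$ for $j\ne i$. So $G=\sum_jL_j$ changes by $O(h)$.

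Now resample $(X^l_0,B^l)$. By Lemma \ref{le:diff}(i) for the forward system, the $i$-th backward input undergoes a change of size $\lesssim K_{il}$. Making these changes one at a time gives $|G-G^{(l)}|\lesssim\sum_iK_{il}\lesssim1$. Then \eqref{ES} yields \eqref{hyp}, and Proposition \ref{pr:main} applies. \qed

\subsection{Long times: Proof of Theorem \ref{th:torus}(ii)}
Rescale time so that $\sigma=1$. By part (i) we may assume $t\ge1$. We use only the last unit of time, which we relabel as $[0,1]$. Thus $X_0$ satisfies the concentration bound of Assumption U, and we seek replacement weights for $X_1$.

\medskip\noindent\textbf{Step 1.} We construct the weights. Let $B'$ be an independent Brownian motion, and let $Y=B'_1$ modulo $\Z^d$. Its law $W$ has a smooth positive density $g$.

For a lift $x\in\R^d$ of $X^j_0$, the path $Y^x_s=(1-s)x+B'_s$ joins $X^j_0$ to $Y$. Define $\theta^{j,x}$ by \eqref{theta}, with $Y^x$ in place of $Y$. Then add $b_0(Y^x_s)+x$ to its first component and $-b_0(X^j_s)$ to its second. Fix a smooth, compactly supported $\psi\ge0$ whose $\Z^d$-translates sum to one, and set
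\[
L_j=\frac{g(X^j_1)}{g(X^j_1-X^j_0)}\sum_{x\text{ lift of }X^j_0}\psi(x)\,\cE(\theta^{j,x}).
\]
Condition on $X_0$. Under $\cE(\theta^{j,x})\,d\PP$, the process $X^{j\to Y^x}$ solves the particle system started from $X_0$, and $X^j-X^j_0$ is an independent Brownian motion. The prefactor changes the law of $X^j_1$ into $W$. So the $L_j$ are replacement weights for $(X_1,Y)$, and so are
\[
\widehat L_j:=\E[L_j\,|\,X_0,B,Y].
\]
Their positive and negative moments are bounded, by Lemma \ref{le:exp} and Jensen's inequality.

\medskip\noindent\textbf{Step 2.} We bound the fluctuations due to $B$. Let $G=\sum_jL_j$. Resampling $B^l$ gives \eqref{influence} as before, because the prefactor is bounded and Lipschitz. By \eqref{ES}, $\|G-\E[G\,|\,X_0,B']\|_{16}\lesssim\sqrt n$. Conditioning on $(X_0,B,Y)$, we get
\begin{equation}\label{step2}
\Big\|\sum_j\widehat L_j-\Phi(X_0,Y)\Big\|_{16}\lesssim\sqrt n,\qquad\Phi(X_0,Y):=\E[G\,|\,X_0,Y].
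\end{equation}

\medskip\noindent\textbf{Step 3.} We show that $\Phi(\cdot,y)$ is Lipschitz in each coordinate, uniformly in $y$. Given $B'_1=z$, the process $B'$ is a Brownian motion plus the drift $\alpha_s=(z-B'_s)/(1-s)$. The variable $\alpha_s$ is Gaussian with mean $z$ and covariance $\frac s{1-s}I$. Hence $\|\int_0^1|\alpha_s|\,ds\|_p\lesssim|z|+\sqrt p$ for all $p\ge1$. The proof of Lemma \ref{le:exp} therefore remains valid under this conditioning, with constants of the form $Ce^{C|z|}$. Moreover, $\E[e^{C|B'_1|}\,|\,Y]$ is bounded.

Move $X^l_0$ by a distance $h\le1$, moving its lifts with it and keeping $B$ and $B'$ fixed. By Lemma \ref{le:diff}(i), each of $\theta^{j,x}$, $\psi(x)$ and the prefactor changes by $O\big(h(K+AK)_{jl}\big)$. Summing over $j$ shows that $\Phi$ changes by $O(h)$.

Since $X_0$ and $Y$ are independent, Assumption U now gives $\|\Phi(X_0,Y)-\E[G\,|\,Y]\|_{16}\lesssim\sqrt n$. Together with \eqref{step2}, this is \eqref{hyp} for the weights $\widehat L_j$. Proposition \ref{pr:main} completes the proof. \qed

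\section{Proof of the lower bound}\label{se:lower}

We prove Proposition \ref{pr:lower}. By \eqref{split}, we may take $Q=\bP^1$. The dynamics are invariant under a global change of sign, so $\E X^i_T=0$ for every $i$.

For $t\ge s$, the Malliavin derivatives with respect to $B^l$ solve
\[
D^l_sX^i_t=1_{i=l}+\int_s^t\sum_j\xi_{ij}\tanh'(X^j_r)\,D^l_sX^j_r\,dr .
\]
All coefficients are nonnegative. Hence
\[
1_{i=l}\le D^l_sX^i_t\le(e^{T\xi})_{il},\qquad D^j_sX^i_T\ge\xi_{ij}\int_s^T\tanh'(X^j_r)\,dr .
\]
Since $|X^j_r-B^j_r|\le T$, the expectation of $\tanh'(X^j_r)$ is bounded below. Apply the Clark--Ocone formula, and keep only the term corresponding to $B^j$. For $i\ne j$ this gives
\[
\E[X^i_TX^j_T]\ge\int_0^T\E[D^j_sX^i_T]\,ds\ge c\,\xi_{ij}.
\]
Summing over $i\ne j$ shows that two sampled particles have covariance at least $c/n$ at time $T$.

Let $S=k^{-1/2}\sum_{a\le k}x^a_T$, a function on $k$ copies of path space. Its second moments under $\bP^k$ and $(\bP^1)^{\otimes k}$ differ by at least $c(k-1)/n$.

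Its fourth moments are bounded under both laws. Indeed, \eqref{sums} implies $\|\xi\|_{\rm op}\le1$. For any set $v$ of $k$ labels, the vector $(\sum_{i\in v}D^l_sX^i_T)_l$ therefore has Euclidean norm at most $e^T\sqrt k$. The Clark--Ocone formula and the Burkholder--Davis--Gundy inequality then bound the fourth moment under $\bP^k$. Under the product law, it follows from the case $k=1$ and independence.

For probability measures $\nu$ and $\mu$, the squared Hellinger distance is at most $H(\nu\,|\,\mu)$. The Cauchy--Schwarz inequality thus gives
\[
\Big(\int\phi\,d(\nu-\mu)\Big)^2\le2H(\nu\,|\,\mu)\int\phi^2\,d(\nu+\mu).
\]
Taking $\phi=S^2$ yields $H(\bP^k\,|\,(\bP^1)^{\otimes k})\gtrsim(k-1)^2/n^2$, which proves the claim. \qed

\appendix

\section{Proofs for examples}

\subsection{High temperature: Example \ref{ex:high}}\label{ap:high}
Rescale time so that $\sigma=1$, and put $\varepsilon=\|b_0\|_\infty+\|b\|_\infty$. We may assume that $\phi$ is smooth. Let $u_s(x)=\E[\phi(X_s)\,|\,X_0=x]$ and $\lambda(s)=\max_l\|\nabla_lu_s\|_\infty$.

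Fix $l$, and write the generator as $\frac12\Delta_l+\mathcal L'+\mathcal R$. Here $\Delta_l$ is the Laplacian in $x^l$, and $\mathcal L'$ is the generator of the system with particle $l$ deleted. The first two operators act on different variables. By \eqref{sums}, the remainder satisfies $|\mathcal Ru_s|\le2\varepsilon\lambda(s)$. The heat semigroup on $\T^d$ satisfies
\[
\|\nabla_l e^{s\Delta_l/2}h\|_\infty\le C_de^{-s}\min\big\{\|\nabla_l h\|_\infty,\ s^{-1/2}\|h\|_\infty\big\}.
\]
Duhamel's formula therefore gives
\[
\lambda(s)\le C_de^{-s}+2C_d\,\varepsilon\int_0^s(s-r)^{-1/2}e^{-(s-r)}\lambda(r)\,dr .
\]
For $\varepsilon$ small enough in terms of $d$, it follows that $\lambda(s)\le2C_de^{-s/2}$.

By It\^o's formula, $\phi(X_t)-u_t(X_0)$ is the terminal value of a martingale with quadratic variation at most $n\int_0^\infty\lambda(s)^2ds\lesssim n$. Its $L^{16}$ norm is thus $\lesssim\sqrt n$. The same bound holds for $u_t(X_0)-\E u_t(X_0)$, by \eqref{ES}. \qed

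\subsection{Regular graphs: the bound \eqref{cycles} and Corollary \ref{co:random}}\label{ap:cycles}
A non-contractible closed walk of length $\ell$ reduces to a closed non-backtracking walk of some length $r$ with $1\le r\le\ell$. At most $2^\ell m^{\ell-r}$ walks have a given reduction. Indeed, each step of the lifted walk moves toward its endpoint or away from it, and exactly $(\ell-r)/2$ steps move away.

A closed non-backtracking walk traverses a cycle just before it first revisits a vertex. So there are at most $r\sum_{s\le r}\mathcal C_sm^{r-s}$ such walks of length $r$. The number of non-contractible closed walks of length $\ell$ is therefore at most
\[
2^\ell\ell^2m^\ell\sum_{s\le\ell}\mathcal C_sm^{-s}\le(8m)^\ell\sum_{s\le\ell}\mathcal C_sm^{-s}.
\]
Insert this into \eqref{defkappa} and use $\sum_{\ell\ge s}x^\ell/\ell!\le e^xx^s/s!$ to obtain \eqref{cycles}.

Now let $\mathcal G$ be a uniformly random $m$-regular graph. We claim that every set $J$ of at most $n/4$ edges satisfies
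\begin{equation}\label{spread}
\PP(J\subset\mathcal G)\le(16m/n)^{|J|}.
\end{equation}
This is trivial if $m+1>n/8$. Otherwise we use a standard switching argument, as in \cite{Mc}. Suppose that $\mathcal G$ contains $J$ and a further edge $uv$. Choose an oriented edge $xy$ of $\mathcal G$ outside $J$, such that $x$ is neither $u$ nor a neighbor of $u$, and $y$ is neither $v$ nor a neighbor of $v$. There are at least
\[
nm-2|J|-2m(m+1)\ge nm/4
\]
choices. Replacing $uv$ and $xy$ by $ux$ and $vy$ gives a simple $m$-regular graph containing $J$, and each such graph arises in at most $m^2$ ways. Thus $\PP(uv\in\mathcal G\,|\,J\subset\mathcal G)\le4m/n$, and \eqref{spread} follows by induction.

Two cycles of length $s$ with $r$ common vertices have at least $2s-r$ edges in total. There are at most $\binom sr^2r!\,n^{2s-r}$ such pairs of vertex sequences. For $s\le n/8$, the bound \eqref{spread} gives
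\[
\E\,\mathcal C_s^2\le\sum_{r=0}^s\binom sr^2r!\,(16m)^{2s-r}\le(32m)^{2s}s! .
\]
For $s>n/8$ the same bound follows from $\mathcal C_s\le nm^{s-1}$. By \eqref{cycles} and Minkowski's inequality,
\[
\|\bk(c)\|_2\le\frac{e^{8c}}n\sum_{s\ge3}\frac{(256c)^s}{\sqrt{s!}}\lesssim\frac1n .
\]
Taking expectations in \eqref{cav2} proves Corollary \ref{co:random}. \qed

\end{document}
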